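\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\bs}{\backslash}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\jj}{\mathfrak{j}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\No}{\mathrm{N}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\ns}{\mathrm{ns}}
\newcommand{\db}{\bar\partial}

\begin{document}
\title{Which Numbers Are Singular Moduli of Shimura Curves?}
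\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a modular curve, the functions with cuspidal divisor take values at complex multiplication (CM) points from which one obtains the elliptic units. A Shimura curve over a totally real field $F\ne\Q$ has no cusps. It does have Borcherds forms, and by formulas of Gross--Zagier type their values at a point with CM by $K$ are built from primes that do not split in $K/F$. This paper proves a converse. Every number in a ring class field of $K$ that has no split prime factor has a power which is the value of a Borcherds form at a given CM point. In particular, for every CM field $K$, singular moduli and the units of the genus field generate a subgroup of finite index in the units of each ring class field. The forms that produce units are found by linear algebra on Hilbert modular forms of weight $3$.
\end{abstract}

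\section{Introduction}

The classical modular curves supply two kinds of numbers in the class fields of an imaginary quadratic field $K$. Functions whose zeros and poles lie at the cusps lead to elliptic units, which generate the unit group up to finite index \cite{Ram}. Functions whose zeros lie at CM points lead to differences of singular moduli. Gross and Zagier \cite{GZ85} factored these, and found only primes that do not split in $K$.

On a compact Shimura curve only the second kind of function survives. Errthum \cite{Err} realized the coordinates of Elkies \cite{Elk} on two such curves as Borcherds forms \cite{Bor}, and used Schofer's formula \cite{Sch} to factor the norms of their CM values. More recent factorizations are given in \cite{Daas} and \cite{Cra}, and Bruinier \cite{Bru} has extended the Borcherds construction to totally real fields. Each of these factorizations starts from a function and computes its value. They do not determine which numbers arise in this way.

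The question is of most interest when $K$ is a CM field of degree greater than $2$, since there are then no elliptic units. For quartic fields, de Shalit and Goren \cite{dSG} proposed substitutes made from Siegel modular functions. Goren and Lauter \cite{GL} bounded the primes that can divide them, but they need not be units.

In this paper we answer the question for Shimura curves. Let $F$ be totally real of degree $n\ge2$, let $K/F$ be a CM extension, and let $P$ be a point with CM by $K$ on any tower of Shimura curves $X_U$ over $F$. Let $H$ be a ring class field of $K$. Theorem \ref{Main} says that \emph{there is a level $U$ such that every $u\in H^\times$ which is a unit at all primes split in $K/F$ satisfies
$$u^m=\psi(P)$$
for some $m\ge1$ and some Borcherds form $\psi$ on $X_U$.} The divisor of $\psi$ determines it up to a constant in $F^{\ab}$. So for $\sigma\in\mathrm{Gal}(K^{\ab}/F^{\ab})$ the number $(\sigma u/u)^m=\psi(\sigma P)/\psi(P)$ depends only on that divisor, and can be computed analytically from it.

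The forms that give units have a simple description. Choose two binary theta series $\theta_1,\theta_2$ of $K$ whose zero divisors have no common component, and write $M_k$ for the Hilbert modular forms of weight $k$ and a suitable level. Each rational linear form on the finite-dimensional space
$$M_3/(\theta_1M_2+\theta_2M_2)$$
gives a Borcherds form. Let $\chi$ be a character of $\mathrm{Gal}(H/K)$ with $\chi^2\neq1$. Theorem \ref{Units} says that the $\chi$-components of the resulting singular moduli are units, and that they span the whole $n$-dimensional $\chi$-part of the unit group.

The proof runs as follows. To $\chi$ we attach $n$ closed $(0,1)$-forms $\eta^\tau$ of weight one on a Hilbert modular variety, one for each real place $\tau$ of $F$. They are independent in cohomology, but each becomes exact after multiplication by a theta series. The Fourier coefficients of a primitive are logarithms of singular moduli. Baker's theorem then lets us compare different quaternion algebras, and so factor these singular moduli even at primes of bad reduction. If some unit were missed, a combination of the $\eta^\tau$ would itself be exact.

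Several ideas come from earlier work. Over $\Q$, the link between singular moduli and non-holomorphic forms of weight one is due to Duke and Li \cite{DL}, Ehlen \cite{Ehl} and Viazovska \cite{Via}. Li \cite{Li} introduced the device of multiplying by a holomorphic form in order to solve a $\db$-equation on a Hilbert modular variety. That the obstruction should be governed by units is the prediction of Harris and Venkatesh \cite{HV}, as extended by Horawa \cite{Hor}. The local calculations follow \cite{GZ86} and \cite{YZZ}.

We do not bound the exponent $m$. The method also says nothing about the genus field $H\cap F^{\ab}$, whose elements enter only as constants.

\section{Shimura Curves}

\subsection{Quaternion Algebras and CM Points}

Write $F_+$ for the totally positive elements of $F$, $\No$ for the norm of $K/F$, and $\A$, $\A_K$ for the finite adeles of $F$, $K$. A superscript $v$ omits the component at the prime $v$. The facts in this subsection can be found in Chapter 3 of \cite{YZZ}.

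Let $\B$ be a quaternion algebra over $\A$ that contains $\A_K$ and whose number of ramified primes is congruent to $n-1$ modulo $2$. Let $Q$ be its reduced norm. There is an orthogonal decomposition
$$\B=\A_K\oplus\W,\qquad \W=\A_K\,\jj .$$
For each real place $\tau$ of $F$, let $B_\tau$ be the quaternion algebra over $F$ with finite part $\B$ that is split at $\tau$ and at no other real place. For compact open $U\subset\B^\times$, the Shimura curve $X_U$ is a smooth projective curve over $F$ with
\begin{equation}\label{Unif}
X_{U,\tau}(\C)=B_\tau^\times\bs(\h^\pm\times\B^\times/U)
\end{equation}
for every $\tau$. The group $\B^\times$ acts on the tower on the right. The geometric components are indexed through $Q$ by $F_+\bs\A^\times/Q(U)$, and the field of constants of the tower is $F^{\ab}$.

Fix a point $P$ of the tower that is fixed by $K^\times$. It is defined over $K^{\ab}$. With the embedding of $K$ and the Artin map $t\mapsto\sigma_t$ suitably normalized,
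\begin{equation}\label{Rec}
\sigma_t(P)=Pt\qquad(t\in\A_K^\times).
\end{equation}
For each $\tau$ fix an embedding $\iota_\tau:K^{\ab}\to\C$ above it. We choose (\ref{Unif}) so that $K\subset B_\tau\subset\B$ and $\iota_\tau P=[\zeta_0,1]$, where $\zeta_0$ is a fixed point of $K^\times$. Then
$$B_\tau=K\oplus W_\tau ,$$
where $W_\tau\subset\W$ is a $K$-line on which $Q$ is negative at $\tau$ and positive at the other real places.

Put $U_F=F^\times\cap U$, and let $\Gamma_h$ be the group of norm one elements of $B_\tau\cap hUh^{-1}$. Call $U$ \emph{small} if all the $\Gamma_h$ are torsion free and $F_+\cap Q(U)=U_F^2$. The component of (\ref{Unif}) through $h$ is then $\Gamma_h\bs\h$.

\begin{lemma}\label{Small}
Every compact open $U_0$ contains a small $U$. If $U_0=U_v\times U_0^v$, then $U$ can be taken of the form $U_v\times U^v$.
\end{lemma}
\begin{proof}
Shrink $U_0$ away from $v$ to remove torsion, and let $Z=F^\times\cap U_0$. By Chevalley's theorem \cite{Che}, there is a congruence subgroup $C\subset\widehat\Oh_F^\times$ of level prime to $v$ with $C\cap F^\times\subset Z^2$. Take $U=\{u\in U_0\mid Q(u)\in CZ^2\}$.
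\end{proof}

\subsection{Ring Class Characters}

A ring class character is a finite order character $\chi$ of $\A_K^\times/K^\times\A^\times$, and a ring class field is a field cut out by finitely many of them. Fix such a $\chi$ with $\chi^2\ne1$. Since $\chi(t/\bar t)=\chi(t)^2$, it is nontrivial on the ideles of norm one. Integrals $\int\cdots dt$ denote averages over $\A_K^\times/K^\times$ of functions invariant under an open subgroup. They are finite sums. Writing the group law additively, put
$$A=\{u\in (K^{\ab})^\times\otimes\Qb\mid\sigma_tu=\chi(t)^{-1}u\text{ for all }t\}.$$
Define $\Qb$-linear maps $\log_\tau:A\to\C$ by $\log_\tau(\alpha\otimes c)=c\log|\iota_\tau\alpha|^2$.

For each prime of $K$ choose a place $w$ of $K^{\ab}$ above it. Normalize $\ord_w:A\to\Qb$ so that a uniformizer of $K$ has order one. If $w$ lies over the prime $v$ of $F$ and $\chi_v\ne1$, then $\ord_w$ vanishes on $A$, because the decomposition group preserves it. Let
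$$\Sigma=\{v\mid v\text{ does not split in }K\text{ and }\chi_v=1\},$$
and write $\ord_v=\ord_w$ for $v\in\Sigma$. Let $A^{\ns}\subset A$ consist of the elements of order zero at all split primes. Let $E\subset A^{\ns}$ be the common kernel of the $\ord_v$ for $v\in\Sigma$. This is the part of $A$ spanned by units. By Dirichlet's unit theorem $\dim E=n$, and the $\log_\tau$ form a basis of the dual of $E\otimes_{\Qb}\C$.

\begin{lemma}\label{Baker}
Each map $\log_\tau:A\to\C$ is injective.
\end{lemma}
\begin{proof}
Let $c$ be the complex conjugation of $K^{\ab}$ induced by $\iota_\tau$. It carries $A$ to the eigenspace of the inverse character, so $1+c$ is injective on $A$. The map $\log_\tau$ is $1+c$ followed by the logarithm of positive algebraic numbers. By Baker's theorem \cite{Bak}, such logarithms are independent over $\Qb$ if they are independent over $\Q$.
\end{proof}

\section{Input Forms}

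\subsection{Hilbert Modular Forms}

Let $z=(z_\tau)\in\h^n$ have imaginary part $y$, and put $q^\nu=e^{2\pi i\tr(\nu z)}$. A \emph{formal series} is a sum $\sum a(\nu)q^\nu$ over those $\nu\in F_+\cup\{0\}$ that lie in some fractional ideal. The formal series over $\C$ form an integral domain.

The letter $\Gamma$ denotes a sufficiently small principal congruence subgroup of $\mathrm{SL}_2(\Oh_F)$, and $M_k(\Gamma)$ is the space of holomorphic forms of parallel weight $k$. By Koecher's principle no condition at the cusps is needed. We use three standard facts.
\begin{enumerate}
\item[(H1)] $M_k(\Gamma)$ has a basis with rational Fourier coefficients \cite{Shi}.
\item[(H2)] A smooth toroidal compactification $\overline Y$ of $Y=\Gamma\bs\h^n$ has no nonzero holomorphic $(n-1)$-form \cite{Fre}. By Serre duality and Hodge symmetry, $H^1(\overline Y,\Omega^n)=0$.
\item[(H3)] Let $G=\sum G_\nu(y)q^\nu$ be a smooth form of weight $2$ that decreases rapidly at the cusps. Its orthogonal projection to the holomorphic cusp forms has $\nu$-th coefficient
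$$\lim_{s\to0^+}\int G_\nu(y)\prod_\tau\frac{(4\pi\nu_\tau y_\tau)^{1+s}e^{-4\pi\nu_\tau y_\tau}}{\Gamma(1+s)}\,\frac{dy_\tau}{y_\tau}.$$
See \cite[Section 6.4]{YZZ}, which extends \cite[IV.6]{GZ86}.
\end{enumerate}

\begin{defn}
A relation for $M_k(\Gamma)$ is a linear form $\lambda(\sum a(\nu)q^\nu)=\sum\lambda_\nu a(\nu)$ that vanishes on $M_k(\Gamma)$, where the $\lambda_\nu$ are rational and almost all zero.
\end{defn}

Relations play the role that the principal parts of weakly holomorphic forms play over $\Q$. By (H1), a formal series killed by every relation for $M_k(\Gamma)$ lies in $M_k(\Gamma)$.

\subsection{Theta Series}

For a Schwartz function $\phi$ on $\A_K$, the series $\theta(\phi)=\sum_{x\in K}\phi(x)q^{\No x}$ is a holomorphic form of weight one.

\begin{lemma}\label{TwoTheta}
There are $\Q$-valued $\phi_1,\phi_2$ such that the common zeros of $\theta_1=\theta(\phi_1)$ and $\theta_2=\theta(\phi_2)$ have codimension at least two.
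\end{lemma}
\begin{proof}
If $\phi$ is the characteristic function of $N\widehat\Oh_K$, then $\theta(\phi)\to1$ pointwise as $N\to\infty$. Take any $\theta_1\neq0$, modular for $\Gamma$. The components of its zero divisor form finitely many $\Gamma$-orbits. For one component in each orbit, choose a theta series that does not vanish on it. The $\Gamma$-translates of these are again theta series, and they lie in a finite-dimensional space spanned by $\theta(\phi)$ with $\phi$ rational. The members of this space that vanish on some component form finitely many proper subspaces. Choose $\theta_2$ outside them.
\end{proof}

For a Schwartz function $\phi'$ on $\W$, define
\begin{align*}
c_\tau(\nu,\phi')&=\int\chi(t)\sum_{x\in W_\tau,\ Q(x)=\nu}\phi'(t^{-1}xt)\,dt,\\
\theta^\tau(\phi')&=\sum_\nu c_\tau(\nu,\phi')\,e^{-4\pi|\nu_\tau|y_\tau}q^\nu .
\end{align*}
This is a binary theta series, antiholomorphic of weight one in $z_\tau$ and holomorphic of weight one in the other variables. It is cuspidal, because $\chi\ne1$ and the Weil representation commutes with the action of $t$. Hence
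$$\eta^\tau(\phi')=\theta^\tau(\phi')\,\frac{d\bar z_\tau}{2iy_\tau}$$
is a $\db$-closed $(0,1)$-form of parallel weight one. On $\h^n$ it equals $\db p^\tau(\phi')$, where
\begin{equation}\label{Prim}
p^\tau(\phi')=\sum_\nu c_\tau(\nu,\phi')\,\beta(4\pi|\nu_\tau|y_\tau)\,q^\nu,
\qquad\beta(x)=\int_1^\infty e^{-x\xi}\frac{d\xi}{\xi}.
\end{equation}
This primitive has weight one under the stabilizer of the cusp $\infty$ and decreases rapidly there. The Fourier expansion at any other cusp gives a primitive with the same properties at that cusp.

We now fix a particular function $\Phi=\bigotimes\Phi_v$ on $\W$. Let $S$ be a nonempty finite set of primes with $\chi_v\ne1$, containing every such prime at which $K$ or $\chi$ ramifies. Every nonsplit prime outside $S$ then lies in $\Sigma$. For $v\notin S$, let $\Phi_v$ be the characteristic function of $\Oh_{K,v}\jj_v$. For $v\in S$, let it be the characteristic function of $(1+v^e\Oh_{K,v})\jj_v$ with $e$ large. Note that $\Phi(0)=0$.

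For $x\in\W_v$ with $Q(x)\neq0$, put
$$I_v(x)=\int_{K_v^\times/F_v^\times}\chi_v(t)\Phi_v(t^{-1}xt)\,dt,$$
where the image of $\Oh_{K,v}^\times$ has volume one.

\begin{lemma}\label{Nonzero}
If $x_0\in\A_K^\times\jj$, there is a $k\in K^\times$ with $I_v(kx_0)\neq0$ for all $v$. In particular $\theta^\tau(\Phi)\ne0$ for every $\tau$.
\end{lemma}
\begin{proof}
We look for $kx_0=i\jj$, where the idele $i$ is close to $1$ at $S$, is a uniformizer at two primes $\pp_1,\pp_2$ lying over distinct split primes outside $S$, and is a unit elsewhere. This only prescribes the class of $\pp_1\pp_2$ in a ray class group. Since $\chi$ takes at least three values, we can arrange that $\chi(\pp_1),\chi(\pp_2)\ne-1$. The integral below $\pp_j$ is then $1+\chi(\pp_j)$, and all the others are positive.

By Hilbert's Theorem 90, the vectors of $W_\tau$ of a given nonzero norm are conjugate under $K^\times$. Unfolding the integral shows that $c_\tau(Q(x),\Phi)$ is a positive multiple of $\prod_vI_v(x)$.
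\end{proof}

\subsection{The $\db$-Equation}

\begin{prop}\label{NotExact}
Suppose that $\sum_\tau b_\tau\eta^\tau(\Phi)=\db g$, where $b_\tau\in\C$ and $g$ is a smooth function of weight one for some $\Gamma$. Then every $b_\tau$ is zero.
\end{prop}
\begin{proof}
Fix $\tau$ and consider
$$\xi=\overline{\theta^\tau(\Phi)}\bigwedge_{\sigma\neq\tau}\frac{d\bar z_\sigma}{y_\sigma}.$$
This is a $\db$-closed $(0,n-1)$-form of weight one. Integrate its Fourier expansion at a cusp in one variable $\sigma\ne\tau$, as in (\ref{Prim}). This gives a rapidly decreasing primitive near that cusp. Cutting these primitives off, we obtain a rapidly decreasing $\kappa$ such that $\xi-\db\kappa$ has compact support in $Y$. With $dz=\bigwedge dz_\sigma$, two applications of Stokes' theorem give
$$0=\int_Y\db g\wedge(\xi-\db\kappa)\wedge dz=\sum_\sigma b_\sigma\int_Y\eta^\sigma(\Phi)\wedge\xi\wedge dz .$$
Only the term $\sigma=\tau$ survives. Its integral is a nonzero multiple of the Petersson norm of $\theta^\tau(\Phi)$, which is positive by Lemma \ref{Nonzero}.
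\end{proof}

In weight two there is no such obstruction.

\begin{prop}\label{Exact}
Let $\varphi=\sum_j\phi_j\otimes\phi_j'$ be a Schwartz function on $\B=\A_K\oplus\W$. There is a smooth, rapidly decreasing form $G^\tau_\varphi$ of weight $2$ such that
\begin{equation}\label{GDef}
G^\tau_\varphi=G^{\tau,+}_\varphi+\sum_j\theta(\phi_j)\,p^\tau(\phi'_j),
\end{equation}
where $G^{\tau,+}_\varphi$ is a formal series without constant term that converges on $\h^n$.
\end{prop}
\begin{proof}
Let $\tilde p_j$ be the sum over the cusps of the primitives of $\eta^\tau(\phi_j')$, each cut off outside a neighborhood of its cusp. Then $\sum\theta(\phi_j)(\eta^\tau(\phi_j')-\db\tilde p_j)$ is a closed $(0,1)$-form with values in $\Omega^n$ and with compact support in $Y$. By (H2) it equals $\db\tilde G$ for a smooth section $\tilde G$ of $\Omega^n$ on $\overline Y$. Near the boundary $\tilde G$ is a holomorphic $n$-form, so the corresponding form of weight $2$ decreases rapidly.

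Put $G^\tau_\varphi=\tilde G+\sum\theta(\phi_j)\tilde p_j$. The function $G_\varphi^{\tau,+}$ defined by (\ref{GDef}) is holomorphic on $\h^n$, is invariant under the stabilizer of $\infty$, and decays there. Koecher's principle gives its expansion.
\end{proof}

\section{Borcherds Forms}

\subsection{Rational Quadratic Divisors}

Call a Schwartz function $\varphi$ on $\B$ \emph{admissible} if it is $\Q$-valued and vanishes on $\A_K$. Choose a small $U$ under which $\varphi$ is invariant on both sides. For $\nu\in F_+$, define a Hecke correspondence over $F$ by
$$Z(\nu,\varphi):\ x\longmapsto\sum_{g\in\B^\times/U,\ Q(g)\in\nu Q(U)}\varphi(g)\,xg,$$
and put $Z(0,\varphi)=0$. It preserves each geometric component. Regard it as a divisor on $X_U\times X_U$. By strong approximation, its pullback to $\h\times\h$ from the component $(\Gamma_h\bs\h)^2$ is
\begin{equation}\label{ZUnif}
\sum_{\gamma\in B_\tau,\ Q(\gamma)=\nu}\varphi(h^{-1}\gamma h)\,\{(\gamma\zeta,\zeta)\mid\zeta\in\h\}.
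\end{equation}
These are the rational quadratic divisors of the quadratic space $B_\tau$. By the theorem of Kudla and Millson \cite{KM}, their cohomology classes are the coefficients of a holomorphic form of weight $2$. Its constant term is zero because $\varphi(0)=0$. Take $\Gamma$ so small that this form and the $G_\varphi^\tau$ are modular for it.

\begin{prop}
If $\lambda$ is a relation for $M_2(\Gamma)$, then a multiple of $Z_\lambda=\sum\lambda_\nu Z(\nu,\varphi)$ is the divisor of a function on $X_U\times X_U$ defined over $F$.
\end{prop}
\begin{proof}
The divisor $Z_\lambda$ is cohomologically trivial. On each geometric component, a multiple of it therefore has class $\mathrm{pr}_1^*L_1+\mathrm{pr}_2^*L_2$ with $\deg L_i=0$. As a correspondence, this multiple sends the canonical class to $(2g-2)L_2$, where $g\ge2$ is the genus. On the other hand, it is a combination of \'etale correspondences of total degree zero, so it kills the canonical class. Hence $L_2$ is torsion, and by symmetry so is $L_1$. The function descends to $F$ by Hilbert's Theorem 90.
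\end{proof}

Let $\Psi_\lambda$ be the rational power of such a function that has divisor $Z_\lambda$, and let $\psi_\lambda$ be its restriction to the diagonal. An element of $B_\tau^\times$ that fixes $\zeta_0$ lies in $K$. Since $\varphi$ is admissible, (\ref{ZUnif}) shows that $Z(\nu,\varphi)$ contains no component of the diagonal and no point $(Pt,Pt)$.

\begin{defn}
A Borcherds form on $X_U$ is the restriction to the diagonal of a function on $X_U\times X_U$, defined over $F$, whose divisor is a finite sum of divisors $Z_\lambda$. Its value at $P$ is called a singular modulus.
\end{defn}

The zeros and poles of a Borcherds form are CM points. Translation by $t\in\A_K^\times$ takes Borcherds forms to Borcherds forms, so by (\ref{Rec}) the conjugates of a singular modulus are singular moduli.

\subsection{Borcherds Forms at CM Points}

Define
$$u(\lambda,\varphi)=\int\psi_\lambda(Pt)\otimes\chi(t)\,dt\ \in A.$$
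Any function of $t$ that depends only on the component of $Pt$ depends only on $\No t$, and so has integral zero against $\chi$. In particular $u(\lambda,\varphi)$ does not depend on the normalization of $\Psi_\lambda$.

\begin{theorem}\label{Arch}
For every real place $\tau$, we have $\log_\tau u(\lambda,\varphi)=\lambda(G_\varphi^{\tau,+})$.
\end{theorem}
\begin{proof}
Let $r(\zeta,\zeta')=|\zeta-\zeta'|^2/(4\,\mathrm{Im}\,\zeta\,\mathrm{Im}\,\zeta')$, and put $g_s(r)=2\mathcal{Q}_s(1+2r)$, where $\mathcal{Q}_s$ is the Legendre function of the second kind. Then
$$g_0(r)=\log(1+1/r),\qquad g_s(r)=\frac{\Gamma(1+s)^2}{\Gamma(2+2s)}r^{-1-s}+O(r^{-2}).$$
The resolvent kernel $\sum_{\delta\in\Gamma_h}g_s(r(\zeta,\delta\zeta'))$ converges for $s>0$. It has a simple pole with constant residue at $s=0$. Its constant term has constant Laplacian in each variable and the singularity $-\log|\zeta-\zeta'|^2$; see \cite[II.2]{GZ86}. Since $Z_\lambda$ has degree zero,
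$$-\log|\Psi_\lambda(\zeta,\zeta')|^2=\lim_{s\to0^+}\sum_\nu\lambda_\nu\sum_{Q(\gamma)=\nu}\varphi(h^{-1}\gamma h)\,g_s(r(\zeta,\gamma\zeta'))+C .$$
Here $C$ is harmonic in each variable, so it is constant on each component. For $\gamma=x_1+x_2\in K\oplus W_\tau$ of norm $\nu$, the number $r_\gamma=r(\zeta_0,\gamma\zeta_0)$ equals $|Q(x_2)_\tau|/\nu_\tau$. Hence
\begin{equation}\label{Green}
-\log_\tau u(\lambda,\varphi)=\lim_{s\to0^+}\sum_\nu\lambda_\nu\int\chi(t)\sum_{Q(\gamma)=\nu}\varphi(t^{-1}\gamma t)\,g_s(r_\gamma)\,dt .
\end{equation}

Now apply (H3) to (\ref{GDef}). The holomorphic projection of $G^\tau_\varphi$ is killed by $\lambda$. So $-\lambda(G_\varphi^{\tau,+})$ equals the right side of (\ref{Green}) with $g_s$ replaced by
$$k_s(r)=\frac1{\Gamma(1+s)}\int_0^\infty\beta(rx)e^{-x}x^s\,dx=\int_1^\infty(1+r\xi)^{-1-s}\frac{d\xi}\xi .$$
We have $k_0=g_0$, and $k_s=C(s)g_s+O(r^{-2})$ uniformly for small $s$, where $C(s)\to1$. The sum of $r_\gamma^{-2}$ over the $\gamma$ that occur converges. By dominated convergence the two limits agree.
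\end{proof}

By Lemma \ref{Baker}, it follows that $u(\lambda,\varphi)$ does not depend on $U$.

It is convenient to collect these numbers in one series. Choose a rational basis $m_\kappa$ of $M_2(\Gamma)$ dual to a finite set of Fourier coefficients $a(\kappa)$. For each $\nu$, the $\nu$-th coefficient of $\sum a(\nu)q^\nu-\sum a(\kappa)m_\kappa$ is a relation $\lambda^{(\nu)}$. Put
$$\GG_\varphi=\sum_\nu u(\lambda^{(\nu)},\varphi)\,q^\nu .$$
This is a formal series with coefficients in $A$, and
\begin{equation}\label{GG}
\lambda(\GG_\varphi)=u(\lambda,\varphi),\qquad \log_\tau\GG_\varphi\equiv G^{\tau,+}_\varphi\pmod{M_2(\Gamma)}
\end{equation}
for every relation $\lambda$ and every $\tau$.

\section{Calculating the Valuations}

\subsection{Primes of Good Reduction}

Let $v$ be a prime with $\chi_v=1$. Say that an admissible $\varphi$ is \emph{good at} $v$ if $\B_v$ is split and $\varphi=1_\RR\otimes\varphi^v$ for a maximal order $\RR\supset\Oh_{K,v}$. We may then identify $\RR$ with $\mathrm{End}_{\Oh_{F,v}}(\Oh_{K,v})$ and take $U=\RR^\times\times U^v$ with $U^v$ as small as we like. By Carayol \cite{Car}, $X_U$ has a smooth projective model at $v$, and the closure of a Hecke correspondence is finite over both factors.

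We recall how CM points meet on this model; see \cite[Section 5]{Zha} and \cite[Chapter 8]{YZZ}. If $v$ splits in $K$, then $Pt$ and $Ptg$ can have the same reduction only when $g^v\in K^\times U^v$.

Suppose that $v$ does not split. The reduction of $P$ at the chosen place is supersingular. It determines a totally definite quaternion algebra $B'=K\oplus W'$, ramified at $v$, with $B'\otimes\A^v=\B^v$. Let $\Oh'$ be the maximal order of $B'_v$, let $\pi$ be a uniformizer of $K_v$, and for $\gamma\in B_v'$ put
$$d(\gamma)=\sup\{k\in\Z\mid\gamma\in K_v+\pi^k\Oh'\}.$$
This depends only on the $W'$-component of $\gamma$, and is invariant under conjugation by $K_v^\times$. The intersection number of two distinct points is
\begin{equation}\label{Inter}
(Pt\cdot Ptg)=\sum_{\gamma\in B'^\times/U_F}1_{U^v}(g^{-1}t^{-1}\gamma t)\,m(\gamma,g_v),
\end{equation}
where $m(\gamma,g_v)=0$ unless $Q(\gamma)$ and $Q(g_v)$ have the same valuation at $v$. In that case write the lattice $g_v\Oh_{K,v}$ as $k\Oh_c$, with $k\in K_v^\times$ and $\Oh_c$ the order of conductor $v^c$. Gross's theory of quasi-canonical liftings \cite{Gro} gives
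$$m(\gamma,g_v)=\begin{cases}1+d(k^{-1}\gamma)&c=0,\\ [\Oh_{K,v}^\times:\Oh_c^\times]^{-1}&c>0.\end{cases}$$

\begin{prop}\label{Good}
Let $\varphi$ be good at $v$. If $v$ splits, then $u(\lambda,\varphi)$ has order zero above $v$. Otherwise
$$\ord_vu(\lambda,\varphi)=\lambda\Big(\int\chi(t)\sum_{\gamma\in B'\cap\Oh'}\varphi^v(t^{-1}\gamma t)\,(1+d(\gamma))\,q^{Q(\gamma)}\,dt\Big).$$
\end{prop}
\begin{proof}
On a geometric component of the smooth model of $X_U\times X_U$, the divisor of $\Psi_\lambda$ is the closure of $Z_\lambda$ plus a multiple of the special fiber. Therefore
$$\ord_w\psi_\lambda(Pt)=\sum_\nu\lambda_\nu\,(Pt\cdot Z(\nu,\varphi)Pt)+C,$$
where $C$ depends only on the component and disappears on integration. If $v$ splits, the intersections vanish because $\varphi^v$ vanishes on $K^\times U^v$.

Otherwise insert (\ref{Inter}). A contributing $\gamma$ has norm in $\nu(F_+\cap Q(U))=\nu U_F^2$. Since $-1\notin U_F$, we may sum over the $\gamma$ of norm exactly $\nu$. Let $e$ be the valuation of $\nu$ at $v$. It remains to add up $m(\gamma,g_v)$ over the sublattices of $\Oh_{K,v}$ of colength $e$. There are none unless $e\geq0$, that is, unless $\gamma\in\Oh'$.

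The conductor $c$ occurs when $0\le c\le e$ and $e-c$ is the valuation of a norm from $K_v$. It then occurs $[\Oh_{K,v}^\times:\Oh_c^\times]$ times, so each positive $c$ contributes $1$. If $c=0$ occurs, with lattice $\pi^l\Oh_{K,v}$, it contributes $1+d(\gamma)-l$, and there are exactly $l$ positive values of $c$. If $c=0$ does not occur, then $v$ is inert, $e$ is odd, and there are $(e+1)/2=1+d(\gamma)$ positive values of $c$. In both cases the total is $1+d(\gamma)$.
\end{proof}

\subsection{Changing the Quaternion Algebra}

The functions we need are $\phi\otimes\Phi$, with $\phi$ a $\Q$-valued Schwartz function on $\A_K$. They are admissible, but are not good at every prime. We treat a bad prime by moving to another curve.

For $a\in F_+$, let $\B^a=\A_K\oplus\W$ be the algebra in which $\jj^2$ is multiplied by $a$. By Hilbert reciprocity it satisfies the same parity condition as $\B$. Fix one real place $\tau_1$. We uniformize the curves of $\B^a$ at $\tau_1$ by the subalgebra $K\oplus W_{\tau_1}$, and take the CM point $[\zeta_0,1]$ for which (\ref{Rec}) holds. All that precedes applies to this tower, with the same space $A$. In the resulting series we divide every exponent by $a$. This preserves modularity, and it makes the functions $p^{\tau_1}(\phi')$ independent of $a$.

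For each $v$ with $\chi_v=1$, choose $a=a_v$ so that $a\jj_v^2$ is the norm of a unit of $K_v$. We take $a_v=1$ for almost all $v$. Then $\B^a_v$ is split and has a maximal order $\RR\supset\Oh_{K,v}$ with $\RR\cap\W_v=\Oh_{K,v}\jj_v$. Let $J=\mathfrak d^{-1}/\Oh_{K,v}$, where $\mathfrak d$ is the different of $K_v/F_v$. The $K_v$-components of elements of $\RR$ or of $\Oh'$ lie in $\mathfrak d^{-1}$. For $j\in J$, put
\begin{align*}
\Phi_j(x)&=1_\RR(j+x_v)\,\Phi^v(x^v),\\
\theta_j(\phi^v)&=\sum_{x\in K\cap(j+\Oh_{K,v})}\phi^v(x)\,q^{\No x/a}.
\end{align*}
Thus $\Phi_0=\Phi$. If $v$ splits, put $f_{v,0}=0$. If $v\in\Sigma$, form $B'=K\oplus W'$ from $\B^a$, let $Q'$ be its reduced norm divided by $a$, and put
$$f_{v,j}=\int\chi(t)\sum_{x\in W',\ j+x\in\Oh'}\Phi^v(t^{-1}xt)\,(1+d(x))\,q^{Q'(x)}\,dt .$$
In either case write $f_v=f_{v,0}$.

For any $\Q$-valued $\phi^v$, the function $\varphi=1_\RR\otimes\phi^v\otimes\Phi^v$ on $\B^a$ is good at $v$. For this function, (\ref{GDef}) and Proposition \ref{Good} read
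\begin{align}
G^{\tau_1}_\varphi&=G^{\tau_1,+}_\varphi+\sum_{j\in J}\theta_j(\phi^v)\,p^{\tau_1}(\Phi_j),\label{RowG}\\
\ord_w\GG_\varphi&\equiv\sum_{j\in J}\theta_j(\phi^v)\,f_{v,j}\pmod{M_2(\Gamma)}.\label{RowOrd}
\end{align}
The same theta series appear in both lines, and this is what allows the comparison.

\begin{theorem}\label{Factor}
Let $\phi$ be a $\Q$-valued Schwartz function on $\A_K$. If $\Gamma$ is small enough, then every relation $\lambda$ for $M_2(\Gamma)$ satisfies $u(\lambda,\phi\otimes\Phi)\in A^{\ns}$ and
$$\ord_vu(\lambda,\phi\otimes\Phi)=\lambda(\theta(\phi)f_v)\qquad\text{for all }v\in\Sigma .$$
\end{theorem}
\begin{proof}
Write $\theta$, $G$, $\GG$ for $\theta(\phi)$, $G^{\tau_1}_{\phi\otimes\Phi}$, $\GG_{\phi\otimes\Phi}$. Only primes $v$ with $\chi_v=1$ need to be considered. At almost all of them $a_v=1$ and $\phi\otimes\Phi$ is itself good, so (\ref{RowOrd}) applies. For each of the finitely many other places $w$, it suffices to show that
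$$D=\ord_w\GG-\theta f_v$$
is a modular form of weight $2$ and some level.

Choose functions $\phi^v_i$ indexed by $i\in J$, and let $G_i$, $\GG_i$ be the corresponding objects in (\ref{RowG}) and (\ref{RowOrd}). Let $\Delta=\det(\theta_j(\phi_i^v))$, and let $\Delta_i$ be the cofactors of the column $j=0$. These are modular forms with rational coefficients. The sum $\sum_i\Delta_i\theta_j(\phi^v_i)$ is $\Delta$ for $j=0$ and is zero otherwise. So the non-holomorphic terms cancel in
$$\Delta G-\theta\sum_i\Delta_iG_i ,$$
which is therefore a holomorphic form of weight $k=|J|+2$.

By (\ref{GG}), the series $\mathbf H=\Delta\GG-\theta\sum\Delta_i\GG_i$ has $\log_{\tau_1}\mathbf H\in M_k(\Gamma')$ for some $\Gamma'$. By Lemma \ref{Baker}, every relation for $M_k(\Gamma')$ kills $\mathbf H$ itself. Hence $\ord_w\mathbf H\in M_k(\Gamma')$. Substituting (\ref{RowOrd}), we find that $\Delta D$ is a modular form of weight $k$.

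Finally, $\Delta$ can be made nonzero at any given point $z\in\h^n$. Indeed, pick $x_i\in K\cap(i+\Oh_{K,v})$, and let $\phi_i^v$ be the characteristic function of $x_i+N\widehat\Oh_K^v$. As $N\to\infty$ through integers prime to $v$, the matrix $(\theta_j(\phi_i^v)(z))$ tends to an invertible diagonal matrix. The meromorphic form $(\Delta D)/\Delta$ does not depend on the choice of $\Delta\neq0$, so it is holomorphic everywhere. Its expansion is $D$.
\end{proof}

\subsection{Independence of the Series $f_v$}

If $q^\nu$ occurs in $f_v$, then $\nu/Q(\jj)$ is a local norm from $K$ at every prime other than $v$, and is not one at $v$. So the $f_v$ have disjoint supports. Their exponents lie in a common fractional ideal. Hence $\sum_{v\in\Sigma}c_vf_v$ is a formal series for arbitrary $c_v\in\C$.

\begin{prop}\label{NotModular}
If $f=\sum_{v\in\Sigma}c_vf_v$ is a modular form of weight one, then every $c_v$ is zero.
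\end{prop}
\begin{proof}
Write $f=\sum a(\nu)q^\nu$ and fix $v\in\Sigma$. Let $\varpi\in F$ generate a positive power of $v$ and be close to $1$ at $S$. For $x\in W'\cap\Oh'$, unfolding shows that the coefficient of $f_v$ at $Q'(x)$ is a positive constant times
$$(1+d(x))\prod_{v'\neq v}I_{v'}(x).$$
By Lemma \ref{Nonzero} the product is nonzero for some $x\in W'$. Replacing $x$ by $\varpi^kx$ leaves the product unchanged and makes $d(x)$ tend to infinity. So if $c_v\ne0$, then $a(\varpi^{2k}\nu)$ is unbounded in $k$ for some $\nu$. We show that this is impossible.

Decomposing $f$ gives a finite sum $a(\nu)=\sum_jV_j(\nu)$. Here $|\cdot|^{1/2}V_j$ lies in the Kirillov model of the finite part of a unitary automorphic representation $\Pi_j$ of $\mathrm{GL}_2$, cuspidal or Eisenstein. Let $a_j(\pp)$ be its Hecke eigenvalues. Call $j$ \emph{dihedral} if $a_j(\pp)=0$ for almost all $\pp$ inert in $K$. We claim that the other $j$ contribute zero to every $a(\nu)$.

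There is an $r$ such that $a$ vanishes at elements having odd valuation at $r$ or more inert primes. Fix $\nu$ and a sufficiently divisible modulus $\mathfrak f$, and let $\omega$ run over the narrow ray class characters modulo $\mathfrak f$. Multiplying $\nu$ by totally positive elements congruent to $1$ modulo $\mathfrak f$ gives
\begin{equation}\label{Mult}
\sum_{j,\omega}V_j(\nu)\prod_{\pp\in T}\omega(\pp)a_j(\pp)=0
\end{equation}
for every finite set $T$ of at least $r$ inert primes not dividing $\mathfrak f$.

Group the pairs $(j,\omega)$ according to the function $\omega a_j$ on inert primes, ignoring finitely many primes. Call the distinct functions $e_1,\dots,e_l$. Suppose that $e_1$ is nonzero infinitely often. Choose distinct large primes $\pp_i$ with $e_1(\pp_i)\neq e_i(\pp_i)$ for $i\ge2$, and $r$ further primes $\mathfrak q$ with $e_1(\mathfrak q)\ne0$. The expression
$$\prod_{i\geq2}(e(\pp_i)-e_i(\pp_i))\prod_{\mathfrak q}e(\mathfrak q)$$
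is a combination of the products in (\ref{Mult}), and is nonzero only for $e=e_1$. So the sum of $V_j(\nu)$ over the pairs belonging to $e_1$ is zero. Adding over all such groups proves the claim.

If $j$ is dihedral, strong multiplicity one shows that $\Pi_j$ is isomorphic to its twist by the quadratic character $\varepsilon$ of $K/F$. As $\varepsilon_v\ne1$, the local component at $v$ is either supercuspidal or induced from two distinct unitary characters $\mu$ and $\mu\varepsilon_v$. In both cases its Kirillov functions are $O(|\cdot|^{1/2})$ near zero \cite{JL}. Hence $a(\varpi^{2k}\nu)$ is bounded.
\end{proof}

\section{The Group of Singular Moduli}

Fix $\theta_1,\theta_2$ as in Lemma \ref{TwoTheta}. Put $\varphi_i=\phi_i\otimes\Phi$ and $G_i^\tau=G^\tau_{\varphi_i}$. Fix $\Gamma$ so small that $\theta_1,\theta_2\in M_1(\Gamma)$ and Theorems \ref{Arch} and \ref{Factor} hold for both $\varphi_i$. Abbreviate $M_k(\Gamma)$ to $M_k$. By (\ref{GDef}),
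$$h^\tau=\theta_2G_1^\tau-\theta_1G_2^\tau=\theta_2G_1^{\tau,+}-\theta_1G_2^{\tau,+}$$
is both modular and holomorphic, so it lies in $M_3$.

\subsection{Units}

\begin{lemma}\label{Indep}
The $n$ forms $h^\tau$ are linearly independent modulo $\theta_1M_2+\theta_2M_2$.
\end{lemma}
\begin{proof}
Suppose that $\sum b_\tau h^\tau=\theta_2m_1-\theta_1m_2$ with $m_i\in M_2$. Put $G_i^+=\sum b_\tau G_i^{\tau,+}-m_i$. Then $G_1^+/\theta_1=G_2^+/\theta_2$. This function is holomorphic outside a set of codimension two, and hence on all of $\h^n$. Therefore
$$g=\frac{\sum b_\tau G_1^\tau-m_1}{\theta_1}=\frac{G_1^+}{\theta_1}+\sum b_\tau p^\tau(\Phi)$$
is smooth and has weight one. Since $\db g=\sum b_\tau\eta^\tau(\Phi)$, Proposition \ref{NotExact} gives $b_\tau=0$.
\end{proof}

Let $\ell$ be a finite rational combination of Fourier coefficients that vanishes on $\theta_1M_2+\theta_2M_2$. Then
$$\lambda_1(f)=\ell(\theta_2f),\qquad\lambda_2(f)=-\ell(\theta_1f)$$
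are relations for $M_2$. Put $u_\ell=u(\lambda_1,\varphi_1)+u(\lambda_2,\varphi_2)$.

\begin{theorem}\label{Units}
Every $u_\ell$ lies in $E$ and satisfies $\log_\tau u_\ell=\ell(h^\tau)$. The elements $u_\ell$ span $E$.
\end{theorem}
\begin{proof}
By Theorem \ref{Factor}, $u_\ell\in A^{\ns}$ and
$$\ord_vu_\ell=\ell(\theta_2\theta_1f_v)-\ell(\theta_1\theta_2f_v)=0$$
for all $v\in\Sigma$. The formula for $\log_\tau u_\ell$ is Theorem \ref{Arch}. By (H1) the forms $\ell$ span the dual of $M_3/(\theta_1M_2+\theta_2M_2)$. So Lemma \ref{Indep} shows that the vectors $(\log_\tau u_\ell)_\tau$ span $\C^n$. Since $\dim E=n$, the theorem follows.
\end{proof}

\subsection{Prescribed Factorizations}

\begin{theorem}\label{Span}
As $\lambda$ runs over the relations for $M_2$, the elements $u(\lambda,\varphi_1)$ and $u(\lambda,\varphi_2)$ span exactly $A^{\ns}$.
\end{theorem}
\begin{proof}
They lie in $A^{\ns}$ by Theorem \ref{Factor}. Every $\Qb$-linear map $A^{\ns}\to\C$ has the form
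$$\sum_\tau b_\tau\log_\tau+\sum_{v\in\Sigma}c_v\ord_v ,$$
where infinitely many $c_v$ may be nonzero. Suppose that such a map kills all the elements in question, and put $f=\sum c_vf_v$. By Theorems \ref{Arch} and \ref{Factor}, every relation kills
$$m_i=\sum_\tau b_\tau G_i^{\tau,+}+\theta_if ,$$
so $m_i\in M_2$ for $i=1,2$. Then $\sum b_\tau h^\tau=\theta_2m_1-\theta_1m_2$, and Lemma \ref{Indep} gives $b_\tau=0$. Now $f=m_1/\theta_1=m_2/\theta_2$ is holomorphic outside codimension two, so $f\in M_1$. Proposition \ref{NotModular} gives $c_v=0$.
\end{proof}

We now let $\chi$ vary.

\begin{theorem}\label{Main}
Let $F\neq\Q$ be totally real, let $K/F$ be a CM extension, and let $P$ be a point with CM by $K$ on a tower of Shimura curves $X_U$ over $F$. For each ring class field $H$ of $K$, there is a level $U$ with the following property. If $u\in H^\times$ is a unit at every prime that splits in $K/F$, then
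$$u^m=\psi(P)$$
for some integer $m\geq1$ and some Borcherds form $\psi$ on $X_U$.
\end{theorem}
\begin{proof}
For each of the finitely many characters $\chi$ of $\mathrm{Gal}(H/K)$ with $\chi^2\ne1$, Theorem \ref{Span} uses two Schwartz functions and finitely many translates of the resulting forms. Choose $U$ so that all these forms live on $X_U$, and so that the constants of $X_U$ include $H\cap F^{\ab}$. Let $\mathcal S\subset(K^{\ab})^\times$ be the group of values at $P$ of Borcherds forms on $X_U$.

Decompose $u$ into eigenvectors in $H^\times\otimes\Qb$. Each of them has order zero at the split primes. Those with $\chi^2\neq1$ lie in $\mathcal S\otimes\Qb$ by Theorem \ref{Span}. If $\chi^2=1$, the field cut out by $\chi$ is Galois over $F$ of degree at most $4$, so it lies in $F^{\ab}$. These components come from constants. Hence $u$ lies in $\mathcal S\otimes\Qb$, and therefore in $\mathcal S\otimes\Q$.
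\end{proof}

\begin{cor}
Let $H$ be a ring class field of a CM field of degree at least $4$. For each character $\chi$ of $\mathrm{Gal}(H/K)$ with $\chi^2\neq1$ and each $\ell$, project the singular modulus $\psi_{\lambda_1}\psi_{\lambda_2}(P)$ to the sum of the eigenspaces of the Galois conjugates of $\chi$. Suitable powers of these projections are units of $H$. Together with their conjugates and the units of $H\cap F^{\ab}$, they generate a subgroup of finite index in $\Oh_H^\times$.
\end{cor}
\begin{proof}
The projection is defined over $\Q$. Its eigencomponents are the images of $u_\ell$ under automorphisms of the coefficient field $\Qb$. By Theorem \ref{Units} they lie in $\Oh_H^\times\otimes\Qb$, and as $\ell$ varies they span the corresponding eigenspaces. The remaining eigenspaces are spanned by units of $H\cap F^{\ab}$.
\end{proof}

For imaginary quadratic $K$, the corresponding statement is the classical one about elliptic units.

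\begin{thebibliography}{99}
\bibitem{Bak} A. Baker, \emph{Transcendental Number Theory}, Cambridge University Press, 1975.
\bibitem{Bor} R. Borcherds, Automorphic forms with singularities on Grassmannians, \emph{Invent. Math.} 132 (1998).
\bibitem{Bru} J. H. Bruinier, Regularized theta lifts for orthogonal groups over totally real fields, \emph{J. Reine Angew. Math.} 672 (2012).
\bibitem{Car} H. Carayol, Sur la mauvaise r\'eduction des courbes de Shimura, \emph{Compositio Math.} 59 (1986).
\bibitem{Che} C. Chevalley, Deux th\'eor\`emes d'arithm\'etique, \emph{J. Math. Soc. Japan} 3 (1951).
\bibitem{Cra} M. Crabit Nicolau, An archimedean approach to singular moduli on Shimura curves, arXiv:2603.08569.
\bibitem{Daas} M. A. Daas, Beyond the Giampietro--Darmon conjecture, arXiv:2607.02306.
\bibitem{dSG} E. de Shalit and E. Goren, On special values of theta functions of genus two, \emph{Ann. Inst. Fourier} 47 (1997).
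\bibitem{DL} W. Duke and Y. Li, Harmonic Maass forms of weight 1, \emph{Duke Math. J.} 164 (2015).
\bibitem{Ehl} S. Ehlen, CM values of regularized theta lifts and harmonic weak Maass forms of weight 1, \emph{Duke Math. J.} 166 (2017).
\bibitem{Elk} N. Elkies, Shimura curve computations, in \emph{Algorithmic Number Theory (ANTS-III)}, Springer, 1998.
\bibitem{Err} E. Errthum, Singular moduli of Shimura curves, \emph{Canad. J. Math.} 63 (2011).
\bibitem{Fre} E. Freitag, \emph{Hilbert Modular Forms}, Springer, 1990.
\bibitem{GL} E. Goren and K. Lauter, Class invariants for quartic CM fields, \emph{Ann. Inst. Fourier} 57 (2007).
\bibitem{Gro} B. Gross, On canonical and quasi-canonical liftings, \emph{Invent. Math.} 84 (1986).
\bibitem{GZ85} B. Gross and D. Zagier, On singular moduli, \emph{J. Reine Angew. Math.} 355 (1985).
\bibitem{GZ86} B. Gross and D. Zagier, Heegner points and derivatives of $L$-series, \emph{Invent. Math.} 84 (1986).
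\bibitem{HV} M. Harris and A. Venkatesh, Derived Hecke algebra for weight one forms, \emph{Exp. Math.} 28 (2019).
\bibitem{Hor} A. Horawa, Motivic action on coherent cohomology of Hilbert modular varieties, \emph{Int. Math. Res. Not.} (2023).
\bibitem{JL} H. Jacquet and R. Langlands, \emph{Automorphic Forms on $\mathrm{GL}(2)$}, Lecture Notes in Math. 114, Springer, 1970.
\bibitem{KM} S. Kudla and J. Millson, Intersection numbers of cycles on locally symmetric spaces and Fourier coefficients of holomorphic modular forms in several complex variables, \emph{Publ. Math. IH\'ES} 71 (1990).
\bibitem{Li} Y. Li, Algebraicity of higher Green functions at a CM point, \emph{Invent. Math.} 234 (2023).
\bibitem{Ram} K. Ramachandra, Some applications of Kronecker's limit formulas, \emph{Ann. of Math.} 80 (1964).
\bibitem{Sch} J. Schofer, Borcherds forms and generalizations of singular moduli, \emph{J. Reine Angew. Math.} 629 (2009).
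\bibitem{Shi} G. Shimura, The special values of the zeta functions associated with Hilbert modular forms, \emph{Duke Math. J.} 45 (1978).
\bibitem{Via} M. Viazovska, Petersson inner products of weight-one modular forms, \emph{J. Reine Angew. Math.} 749 (2019).
\bibitem{YZZ} X. Yuan, S.-W. Zhang and W. Zhang, \emph{The Gross--Zagier Formula on Shimura Curves}, Annals of Math. Studies 184, Princeton University Press, 2013.
\bibitem{Zha} S.-W. Zhang, Gross--Zagier formula for $\mathrm{GL}_2$, \emph{Asian J. Math.} 5 (2001).
\end{thebibliography}

\end{document}
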